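# A proof of the Molecular Global Rigidity Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square $G^2$ of a graph $G$ models a molecule with fixed bond lengths and bond angles. We characterize the graphs whose square is generically globally rigid in $\mathbb R^3$. This proves the Molecular Global Rigidity Conjecture and gives a deterministic polynomial-time test. The characterization extends to molecules with prescribed rigid groups of atoms.

## 1. Introduction

Graphs are finite and simple, multigraphs have no loops, and all frameworks are in $\mathbb R^3$. A *framework* $(F,p)$ is a graph $F$ with a map $p:V(F)\to\mathbb R^3$. It is *generic* if the coordinates of $p$ are algebraically independent over $\mathbb Q$. Two frameworks on $F$ are *equivalent* if they have the same edge lengths. A framework is *globally rigid* if every equivalent framework is congruent to it. A graph is *globally rigid* if its generic frameworks are. No combinatorial characterization of globally rigid graphs in $\mathbb R^3$ is known.

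The *square* $G^2$ joins all pairs of vertices at distance at most two in $G$. If $G$ is the bond graph of a molecule, then $G^2$ is globally rigid exactly when the bond lengths and angles of a generic conformation determine its shape.

For a multigraph $H$ and a partition $\mathcal S$ of $V(H)$, let $e_H(\mathcal S)$ be the number of edges joining different parts. Call $H$ *overbraced* if
$$5e_H(\mathcal S)\ge 6(|\mathcal S|-1)+1\qquad\text{whenever }|\mathcal S|\ge2 .$$
The usual name for this condition is that $5H$, obtained by replacing every edge by five parallel copies, is *highly 6-tree-connected*.

**Molecular Global Rigidity Conjecture.** *Let $G$ have at least five vertices and minimum degree at least two. Then $G^2$ is globally rigid if and only if $G^2$ is 4-connected and $G$ is overbraced.*

The problem goes back to Connelly, Jordán and Whiteley [3]. The conjecture for squares was formulated by Jordán and Tanigawa [12].

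### Previous results

- Katoh and Tanigawa [14] characterized the *rigid* squares by proving the Molecular Conjecture of Tay and Whiteley.
- Global rigidity was characterized for generic body–bar frameworks in [3], and for generic body–hinge frameworks by Jordán, Király and Tanigawa [11]. These results do not cover molecules, where all hinges at an atom pass through one point.
- Jordán and Tanigawa [12] proved that the conjectured conditions are necessary. They also proved that $G^2$ is globally rigid when $G$ is 3-edge-connected. That hypothesis excludes all vertices of degree two.
- More recent sufficient conditions for global rigidity include 12-connectivity [15], and 5-connectivity when every edge lies in a $K_5$ [10]. Cruickshank [4] proved that nontrivial vertex splitting preserves global rigidity.

The characterization problem for molecular frameworks is recorded as open in November 2026 in [16, Section 6].

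### New results

We prove the conjecture and remove its degree hypothesis. The *core* of a connected graph is obtained by deleting vertices of degree one, one at a time, until none remains. A single vertex is vacuously overbraced.

**Theorem 1.** *Let $G$ be a connected graph with at least five vertices. Then $G^2$ is globally rigid in $\mathbb R^3$ if and only if $G^2$ is 4-connected and the core of $G$ is overbraced.*

By the Tutte–Nash-Williams theorem, a connected multigraph $H$ is overbraced exactly when $5H-e$ contains six edge-disjoint spanning trees for every edge $e$ of $5H$. So the conditions can be tested in deterministic polynomial time.

We deduce Theorem 1 from a more general statement. For $C\subseteq V(G)$, let $N[C]$ consist of $C$ and its neighbours in $G$. For a partition $\mathcal P$ of $V(G)$, put
$$M(G,\mathcal P)=\bigcup_{C\in\mathcal P}K(N[C]),$$
where $K(Z)$ is the complete graph on $Z$. Let $G/\mathcal P$ be the multigraph on $\mathcal P$ whose edges are the edges of $G$ joining different classes. Each class acts as a rigid body, and each edge of $G/\mathcal P$ acts as a hinge.

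**Theorem 2.** *Suppose that $|V(G)|\ge5$ and that $G/\mathcal P$ has minimum degree at least two. Then $M(G,\mathcal P)$ is globally rigid in $\mathbb R^3$ if and only if it is 4-connected and $G/\mathcal P$ is overbraced.*

For the partition into singletons, $M(G,\mathcal P)=G^2$, and Theorem 2 is the conjecture. Generic body–hinge frameworks are the opposite extreme, in which the hinges form a matching of $G$.

### Method

Our proof resembles the scheme that Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran [1] use to compute maximum likelihood thresholds. They pass to a minimal dependent subgraph and find a piece of low degree by counting. They then control an equilibrium stress on that piece by computing it in a degenerate position and perturbing.

We borrow this last device and work with the multigraph of bodies. The piece of low degree is a chain of three hinges, as in [14]. The property preserved under perturbation is the nonsingularity of a block of the stress matrix of order at most two. This nonsingularity forces one new distance, which is enough to merge two bodies.

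## 2. Preliminaries

### Motions, stresses and twists

For a vertex $z$ write $\hat z=(p_z,1)\in\mathbb R^4$. We encode a velocity $\dot p_z$ by the linear functional
$$m_z(\xi,\eta)=\dot p_z\cdot(\xi-\eta p_z),\qquad (\xi,\eta)\in\mathbb R^3\times\mathbb R .$$
Thus velocities at $z$ are the functionals on $\mathbb R^4$ that vanish at $\hat z$. For an assignment $m=(m_z)$ of velocities, put
$$r_{uv}(m)=m_u(\hat v)+m_v(\hat u)=-(p_u-p_v)\cdot(\dot p_u-\dot p_v).$$

An (infinitesimal) *motion* of $(F,p)$ is an assignment with $r_e(m)=0$ for every edge $e$. A *stress* is a vector $\omega\in\mathbb R^{E(F)}$ with $\sum_e\omega_er_e=0$. Equivalently, $\sum_s\omega_{ts}(p_s-p_t)=0$ at every vertex $t$. We extend stresses by zero to non-edges.

A pair $uv$ is *linked* in $F$ if $r_{uv}$ vanishes on all motions of a generic framework on $F$. A graph on at least three vertices is *rigid* if its generic frameworks have a 6-dimensional space of motions.

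A *twist* is a skew-symmetric bilinear form $S$ on $\mathbb R^4$. We also regard it as a linear functional on $\Lambda^2\mathbb R^4$. It assigns the velocity $S(\hat z,\cdot)$ to $z$. Twists form the 6-dimensional space of infinitesimal isometries. We use three standard facts.

- Every motion of a generic complete graph is given by a twist.
- The twists giving zero velocity to two distinct points form a 1-dimensional space.
- A twist is determined by its velocities at three non-collinear points.

### Cited theorems

**(A)** (Connelly [2]; Gortler, Healy and Thurston [6].) If one generic framework on a graph is globally rigid, then all are.

**(B)** (Connelly [2]; see also [5, Section 2].) If $(F,p)$ is generic and $(F,q)$ is equivalent to it, then every stress of $(F,p)$ is a stress of $(F,q)$.

**(C)** (Hendrickson [7].) A globally rigid graph on at least five vertices is 4-connected and rigid, and remains rigid after any one edge is deleted.

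**(D)** (Katoh and Tanigawa [14], in the form given by Jackson and Jordán [8].) If $H$ is a connected graph of minimum degree at least two, then the space of motions of a generic framework on $H^2$ has dimension
$$\max_{\mathcal S}\bigl(6|\mathcal S|-5e_H(\mathcal S)\bigr),$$
where $\mathcal S$ ranges over all partitions of $V(H)$.

## 3. Two ways to determine a distance

The first lemma is essentially due to Jordán and Villányi [13, Section 4], who assume that $u$ and $v$ lie in a rigid subgraph. We include a proof of the version we need.

**Lemma 3.** *Let $u,v$ be non-adjacent vertices of a graph $J$. Let $I$ be the set of internal vertices of a $u$–$v$ path in $J$. If $uv$ is linked in $J-I$ and $J+uv$ is globally rigid, then $J$ is globally rigid.*

*Proof.* By the Jacobian criterion, the polynomial $|q_u-q_v|^2$ is algebraic over the field generated over $\mathbb Q$ by the squared edge lengths of $J-I$. Fix a generic framework $(J-I,p)$. It follows that $|q_u-q_v|$ takes only finitely many values on frameworks equivalent to it. Choose $\varepsilon>0$ so that distinct values differ by more than $2\varepsilon$.

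Let $z$ be the vertex preceding $v$ on the path. Extend $p$ generically to $I$ so that the subpath from $u$ to $z$ has total length less than $\varepsilon$. Every $(J,q)$ equivalent to $(J,p)$ then satisfies
$$\bigl|\,|q_u-q_v|-|p_z-p_v|\,\bigr|<\varepsilon .$$
This includes $q=p$, so $|q_u-q_v|=|p_u-p_v|$. As $J+uv$ is globally rigid, $q$ is congruent to $p$. Now apply (A). ∎

The second lemma turns a stress into linear equations for unknown distances. It will play the role that the analysis of degree-three vertices plays in the plane in [9].

**Lemma 4.** *Let $(J,p)$ be generic, let $\omega$ be a stress of it, and let $(J,q)$ be equivalent to it. Put $\Delta_{uv}=|q_u-q_v|^2-|p_u-p_v|^2$. Then for all vertices $t$ and $y$,*
$$\sum_s\omega_{ts}\,(\Delta_{sy}-\Delta_{ty})=0 .$$

*Proof.* We have
$$|p_s-p_y|^2-|p_t-p_y|^2=|p_s-p_t|^2+2(p_s-p_t)\cdot(p_t-p_y).$$
Equilibrium at $t$ therefore gives
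$$\sum_s\omega_{ts}\bigl(|p_s-p_y|^2-|p_t-p_y|^2\bigr)=\sum_s\omega_{ts}|p_s-p_t|^2 .$$
By (B), the same identity holds for $q$. The two right-hand sides involve only edge lengths, so they are equal. Subtract. ∎

## 4. Hinges

Let $\mathcal Q$ be a partition of $V(G)$, let $H$ be a subgraph of $G/\mathcal Q$, and let $p:V(G)\to\mathbb R^3$. Define $\mathrm{Tw}(H)$ to be the space of families of twists $(S_C)_{C\in V(H)}$ such that
$$(S_C-S_D)(\hat u,\cdot)=(S_C-S_D)(\hat v,\cdot)=0 \tag{1}$$
for every edge $uv$ of $H$ with $u\in C$ and $v\in D$.

For generic $p$, each edge imposes five linear conditions. Hence
$$\dim \mathrm{Tw}(H)\ge 6|V(H)|-5|E(H)|. \tag{2}$$
If $H$ is nonempty, the constant families form a 6-dimensional subspace.

Call a multigraph *sparse* if each nonempty subgraph $H'$ satisfies $5|E(H')|\le 6(|V(H')|-1)$. A sparse multigraph has no cycle of length less than six. In particular, it is simple.

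**Lemma 5.** *If $H$ is sparse and $p$ is generic, then equality holds in (2).*

*Proof.* Both sides are additive over components. Deleting a vertex of degree zero lowers both sides by six, and deleting a vertex of degree one lowers both by one. So we may assume that $H$ is connected with minimum degree at least two.

Choose a generic map $c:V(H)\to\mathbb R^3$, and specialize $p$ by placing every vertex of each class $C$ at $c_C$. The coefficients of (1) are polynomials in $p$ over $\mathbb Q$, so this cannot decrease $\dim\mathrm{Tw}(H)$.

Given a solution $(S_C)$ in the special position, give $c_C$ the velocity prescribed by $S_C$. By (1), these velocities agree with $S_C$ on the whole closed neighbourhood of $C$ in $H$. They therefore form a motion of $(H^2,c)$. Each closed neighbourhood contains three non-collinear points, so this motion determines $(S_C)$. By (D),
$$\dim\mathrm{Tw}(H)\le\max_{\mathcal S}\bigl(6|\mathcal S|-5e_H(\mathcal S)\bigr).$$
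Summing the sparsity inequality over the parts of $\mathcal S$ gives
$$5\bigl(|E(H)|-e_H(\mathcal S)\bigr)\le6\bigl(|V(H)|-|\mathcal S|\bigr).$$
So the maximum is at most $6|V(H)|-5|E(H)|$. ∎

The next count is a variant of one used in [14].

**Lemma 6.** *Let $H_1$ be a simple graph that is not sparse, but all of whose proper subgraphs are sparse. Then $H_1$ has two adjacent vertices $A,B$ of degree two. The graph $H_0=H_1-A-B$ satisfies $6|V(H_0)|-5|E(H_0)|\le8$.*

*Proof.* Let $H_1$ have $n$ vertices and $e$ edges. By minimality, $5e\ge6n-5$. Deleting a vertex of degree at most one would preserve this inequality, so the minimum degree is at least two. Deleting an edge gives $5(e-1)\le6(n-1)$, so $5e<6n$.

Let $n_2$ be the number of vertices of degree two. Then $2e\ge3n-n_2$. If no two of these vertices are adjacent, then also $e\ge2n_2$. In that case $5e\ge2(3n-n_2)+2n_2=6n$, a contradiction.

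Finally, $6(n-2)-5(e-3)=6n-5e+3\le8$. ∎

The next lemma supplies the load that our stress will carry across three consecutive hinges. The condition $w\wedge w\ne0$ says that this load is neither a single force nor a pure couple.

**Lemma 7.** *Let $k$ be a subfield of $\mathbb R$ and let $x,y\in k^4$. Let $R\subseteq\Lambda^2\mathbb R^4$ be a subspace defined over $k$, with $\dim R\ge4$ and $x\wedge y\notin R$. Let $a,a',b',b\in\mathbb R^3\times\{1\}$ have affine coordinates that are algebraically independent over $k$, except that we allow $a=a'$, or $b=b'$, or both. Then there is $w\in R$ such that*
$$w\wedge x\wedge a=w\wedge a'\wedge b'=w\wedge b\wedge y=0 \tag{3}$$
*and $w\wedge w\ne0$.*

*Proof.* Passing to a subspace defined over $k$, assume $\dim R=4$. Let $\rho:\Lambda^2\mathbb R^4\to\mathbb R^2$ be a linear surjection with kernel $R$. Let $L$ be the line spanned by $\rho(x\wedge y)\neq0$.

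We first show that $\rho(s\wedge\cdot):\mathbb R^4\to\mathbb R^2$ is surjective for some $s$. Suppose all these maps have rank at most one. Taking $s=y$ shows that $\rho(\cdot\wedge y)$ has image $L$. Hence $\rho(s\wedge\cdot)$ has image $L$ whenever $\rho(s\wedge y)\ne0$. Such $s$ are dense, so the image of $\rho$ lies in $L$, a contradiction.

Thus, for $s$ in a nonempty Zariski open set, $\rho(s\wedge\cdot)$ is surjective and $\rho(s\wedge y)\neq0$. It follows that
$$D_1(s,t)=\det\bigl(\rho(s\wedge t),\rho(s\wedge y)\bigr)$$
is a nonzero polynomial. By symmetry, so is
$$D_2(s,t)=\det\bigl(\rho(s\wedge t),\rho(x\wedge t)\bigr).$$
Both are homogeneous in $s$ and in $t$. We can therefore choose $s,t\in\mathbb R^3\times\{1\}$ so that $D_1D_2\ne0$ and $x,s,t,y$ is a basis of $\mathbb R^4$.

Consider the degenerate position $(a,a',b',b)=(s,s,t,t)$. There the solutions of (3) in $\Lambda^2\mathbb R^4$ are the vectors
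$$w=\alpha\, s\wedge t+\beta\, s\wedge y+\gamma\, x\wedge t .$$
Since $D_1D_2\ne0$, the solutions lying in $R$ form a line, and its nonzero elements have $\beta\gamma\ne0$. For these elements,
$$w\wedge w=2\beta\gamma\; s\wedge y\wedge x\wedge t\ne0 .$$

Now fix a basis of $R$ defined over $k$. In this basis (3) is a $3\times4$ linear system. Its signed maximal minors give a solution $w(a,a',b',b)\in R$ that is polynomial in the four points, with coefficients in $k$.

At $(s,s,t,t)$ the system has rank three, so this solution is nonzero there and satisfies $w\wedge w\ne0$. Hence $w\wedge w$ is a nonzero polynomial over $k$. It remains nonzero after either or both of the substitutions $a'=a$ and $b'=b$. By algebraic independence, it does not vanish at the given points. ∎

## 5. Sufficiency in Theorem 2

Suppose that $M=M(G,\mathcal P)$ is 4-connected and $G/\mathcal P$ is overbraced, but $M$ is not globally rigid. Let $J\supseteq M$ be an edge-maximal graph on $V(G)$ that is not globally rigid. Then $J$ is 4-connected and not complete, and $J+uv$ is globally rigid for every non-edge $uv$.

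We will find a non-edge whose length is determined in every generic framework on $J$. This will be a contradiction.

### Step 1. Cliques of $J$ merge

We claim:

$(*)$ *If two cliques of $J$ share at least three vertices, then their union is a clique.*

Otherwise take non-adjacent vertices $u,v$, one from each clique, and a set $Z$ of three common vertices. By 4-connectivity, $J-Z$ contains a $u$–$v$ path. After its internal vertices are deleted, the set $Z\cup\{u,v\}$ still induces the rigid graph $K_5-uv$. So $uv$ remains linked, and Lemma 3 shows that $J$ is globally rigid. This proves $(*)$.

### Step 2. A chain of three hinges

Among the coarsenings $\mathcal Q$ of $\mathcal P$ such that $N[C]$ is a clique of $J$ for every $C\in\mathcal Q$, choose one with the fewest classes. Such coarsenings exist, since $\mathcal P$ is one. As $J$ is not complete, $|\mathcal Q|\ge2$. By minimality,
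$$N[C]\cup N[D]\ \text{ is not a clique of $J$, for distinct } C,D\in\mathcal Q. \tag{4}$$

Put $H=G/\mathcal Q$. Two parallel edges between classes $C$ and $D$ would have at least three ends in $G$, all lying in $N[C]\cap N[D]$. So $H$ is simple, by $(*)$ and (4).

Since $G/\mathcal P$ is overbraced, $H$ is not sparse. Let $H_1$ be a minimal non-sparse subgraph, and take $A$, $B$ and $H_0$ from Lemma 6. Let $X$ be the other neighbour of $A$ in $H_1$, and let $Y$ be the other neighbour of $B$.

The three edges of $H_1$ meeting $A$ or $B$ are edges of $G$. Write them as
$$xa,\quad a'b',\quad by,\qquad\text{where } x\in X,\quad a,a'\in A,\quad b',b\in B,\quad y\in Y .$$
We may have $a=a'$ or $b=b'$. We claim that
$$x\neq y\quad\text{and}\quad xy\notin E(J). \tag{5}$$
Otherwise $\{x,y,a',b'\}$ is a clique of $J$. It shares $x,a',b'$ with $N[A]$, and it shares $y,a',b'$ with $N[B]$. Two applications of $(*)$ then contradict (4).

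As $N[Y]$ is a clique containing $y$, (5) implies $x\notin N[Y]$. In particular, $X\ne Y$.

For $C\in V(H_1)$, let $Z_C\subseteq N[C]$ be the set of all ends in $G$ of the edges of $H_1$ incident with $C$. Each $Z_C$ is a clique of $J$, and
$$Z_A=\{x,a,a',b'\},\qquad Z_B=\{a',b',b,y\},\qquad x,a\in Z_X,\qquad b,y\in Z_Y .$$

### Step 3. A load carried by the chain

Fix a generic $p:V(G)\to\mathbb R^3$ and define
$$R=\{w\in\Lambda^2\mathbb R^4:\ S_X(w)=S_Y(w)\text{ for all }(S_C)\in\mathrm{Tw}(H_0)\}.$$
By Lemmas 5 and 6, $\dim\mathrm{Tw}(H_0)\le8$. The map $(S_C)\mapsto S_X-S_Y$ vanishes on constant families, so its image has dimension at most two. Hence $\dim R\ge4$.

Next we show that $\hat x\wedge\hat y\notin R$. Let $m$ be a motion of $(J-a',p)$. For each $C\in V(H_0)$, choose a twist $S_C$ that agrees with $m$ on the clique $Z_C\setminus\{a'\}$. No edge of $H_0$ has $a'$ as an end, so $(S_C)\in\mathrm{Tw}(H_0)$. Also
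$$r_{xy}(m)=(S_X-S_Y)(\hat x\wedge\hat y).$$
If $\hat x\wedge\hat y\in R$, it follows that $xy$ is linked in $J-a'$. Lemma 3, applied to the path $x,a',y$, would then make $J$ globally rigid.

The space $R$ and the vectors $\hat x,\hat y$ are defined over the field generated by the coordinates of the vertices outside $A\cup B$. So Lemma 7 gives $w\in R$ with
$$w\wedge\hat x\wedge\hat a=w\wedge\hat a'\wedge\hat b'=w\wedge\hat b\wedge\hat y=0,\qquad w\wedge w\ne0 . \tag{6}$$

### Step 4. From the load to a stress

Let $uv$ be one of the three hinges. Since $w\wedge\hat u\wedge\hat v=0$, we can write $w=\hat u\wedge f+\hat v\wedge g$ with $f,g\in\mathbb R^4$. Define a linear functional on velocity assignments by
$$\lambda(m)=m_u(f)+m_v(g).$$
If $m$ agrees with a twist $S$ at $u$ and $v$, then $\lambda(m)=S(w)$. Let $\lambda_1,\lambda_2,\lambda_3$ be functionals obtained in this way from $xa$, $a'b'$ and $by$, respectively.

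Every motion of $K(Z_A)$ is given by a twist, so $\lambda_1-\lambda_2$ vanishes on these motions. Likewise, $\lambda_2-\lambda_3$ vanishes on the motions of $K(Z_B)$.

Put $F_0=\bigcup_{C\in V(H_0)}K(Z_C)$. A motion $m$ of $F_0$ agrees with a twist $S_C$ on each $Z_C$, and $(S_C)\in\mathrm{Tw}(H_0)$. Since $w\in R$,
$$(\lambda_3-\lambda_1)(m)=S_Y(w)-S_X(w)=0 .$$

By linear duality there are coefficients $\alpha,\beta,\gamma$ with
$$\lambda_1-\lambda_2=\sum_{e\in K(Z_A)}\alpha_er_e,\qquad
\lambda_2-\lambda_3=\sum_{e\in K(Z_B)}\beta_er_e,\qquad
\lambda_3-\lambda_1=\sum_{e\in F_0}\gamma_er_e. \tag{7}$$
The left-hand sides sum to zero. So, extending by zero, $\omega=\alpha+\beta+\gamma$ is a stress of $(J,p)$.

### Step 5. A nonsingular block of the stress

Define
$$(U,T)=\begin{cases}(\{x,a\},\{a',b'\})&\text{if }a\ne a',\\ (\{x\},\{b'\})&\text{if }a=a'.\end{cases}$$
A vertex of $T$ lies in no set $Z_C$ other than $Z_A$, $Z_B$ and possibly $Z_Y$.

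No vertex of $U$ lies in $Z_B\cup Z_Y$. For $x$ this follows from (5), since both sets are cliques containing $y$. If $a\neq a'$, then $a$ lies only in $Z_A$ and $Z_X$, and $X\ne Y$.

Consequently $\omega_{st}=\alpha_{st}$ for all $s\in U$ and $t\in T$. We claim that the square matrix $\Gamma=(\alpha_{st})_{s\in U,\,t\in T}$ is nonsingular.

Let $w=\hat x\wedge f+\hat a\wedge g$ be the decomposition defining $\lambda_1$. The functional $\lambda_2$ does not involve $m_x$. Comparing the terms in $m_x$ in the first equation of (7) shows that $f-\sum_{z\in Z_A\setminus\{x\}}\alpha_{xz}\hat z$ is a multiple of $\hat x$. Hence
$$\hat x\wedge f=\sum_{z\in Z_A\setminus\{x\}}\alpha_{xz}\,\hat x\wedge\hat z .$$

If $a=a'$, this gives
$$w=\alpha_{xb'}\,\hat x\wedge\hat b'+\hat a\wedge(g-\alpha_{xa}\hat x).$$
Then $w\wedge w\ne0$ forces $\alpha_{xb'}\ne0$, as claimed.

If $a\ne a'$, then $\lambda_2$ does not involve $m_a$ either, and we obtain the analogous formula for $\hat a\wedge g$. When the two formulas are added, the terms with $\alpha_{xa}$ cancel. Thus
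$$w=\sum_{s\in U,\,t\in T}\alpha_{st}\,\hat s\wedge\hat t,\qquad
w\wedge w=-2\det\Gamma\cdot\hat x\wedge\hat a\wedge\hat a'\wedge\hat b' .$$
By (6), $\det\Gamma\ne0$. This proves the claim.

### Step 6. The distance $xy$ is determined

Let $(J,q)$ be equivalent to $(J,p)$, and define $\Delta$ as in Lemma 4. The sets $Z_B$ and $Z_Y$ are cliques containing $y$, so $\Delta_{sy}=0$ for all $s\in Z_B\cup Z_Y$.

Let $t\in T$. Then $t\in Z_B$, so $\Delta_{ty}=0$. Since $Z_A\setminus U\subseteq Z_B$, every $s$ with $\omega_{ts}\ne0$ lies in $U\cup Z_B\cup Z_Y$. Lemma 4 therefore reduces to
$$\sum_{s\in U}\alpha_{st}\,\Delta_{sy}=0\qquad(t\in T).$$
As $\Gamma$ is nonsingular, $\Delta_{xy}=0$.

So $(J+xy,q)$ is equivalent to $(J+xy,p)$. By (5) and the maximality of $J$, the graph $J+xy$ is globally rigid. Hence $q$ is congruent to $p$, and $J$ is globally rigid. This contradiction proves sufficiency. ∎

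## 6. Necessity in Theorem 2

For squares, necessity is due to Jordán and Tanigawa [12]. We give a proof in the general setting.

Let $M(G,\mathcal P)$ be globally rigid. It is 4-connected by (C). Suppose that $G/\mathcal P$ is not overbraced. Then $\mathcal P$ has a coarsening $\mathcal Q$ such that $H=G/\mathcal Q$ has $n\ge2$ vertices and $e$ edges, with $5e\le6(n-1)$.

The graph $M'=M(G,\mathcal Q)$ contains $M(G,\mathcal P)$ as a spanning subgraph, so it is globally rigid. By the degree hypothesis, $|N[C]|\ge3$ for every $C\in\mathcal Q$.

Fix a generic $p$. Given $(S_C)\in\mathrm{Tw}(H)$, move each vertex by the twist of its class. By (1), all of $N[C]$ moves by $S_C$. This embeds $\mathrm{Tw}(H)$ in the space of motions of $M'$. Hence
$$6\ge\dim\mathrm{Tw}(H)\ge6n-5e\ge6 .$$
So the $5e$ hinge conditions are independent. Every nonempty subgraph $H'$ then satisfies
$$6|V(H')|-5|E(H')|=\dim\mathrm{Tw}(H')\ge6,$$
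which means that $H$ is sparse.

A vertex of degree at most one would give a nonconstant element of $\mathrm{Tw}(H)$. So $H$ has minimum degree at least two. It therefore contains a cycle, and sparsity gives $n\ge6$. Since $2e<3n$, some class $A$ has degree exactly two. Write its edges as $xa$ and $a'y$, where $a,a'\in A$, $x\in X$ and $y\in Y$. As $H$ is simple, $X\ne Y$.

Let $M''$ be obtained from $M'$ by deleting $A\setminus\{a,a'\}$. All neighbours of the deleted vertices lie in the clique $N[A]$. So every framework equivalent to $(M'',p)$ extends, by an isometry on that clique, to one equivalent to $(M',p)$. Thus $M''$ is globally rigid. It has at least six vertices.

Since $H$ has no cycle of length three or four, no $N[C]$ with $C\ne A$ contains both $x$ and $y$. Therefore $M''-xy$ consists of the cliques $N[C]$ for $C\ne A$, together with the three edges $aa'$, $ay$ and $a'x$ if $a\ne a'$.

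By (2), $\dim\mathrm{Tw}(H-A)\ge6(n-1)-5(e-2)=10$. Given an element of this space, move each vertex outside $A$ by the twist of its class. Move $a$ by $S_X$ and $a'$ by $S_Y$.

- If $a=a'$, three linear conditions make these two velocities agree.
- If $a\ne a'$, three linear conditions ensure that the three extra edges are respected.

In either case we obtain a space of motions of $M''-xy$ of dimension at least seven. This contradicts (C) and completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

By (C), we may assume that $G^2$ is 4-connected. We use induction on $|V(G)|$. If $G$ has no vertex of degree one, apply Theorem 2 to the partition into singletons.

Otherwise let $z$ have degree one in $G$. Its neighbours in $G^2$ form a clique, which has at least four vertices by 4-connectivity.

If $|V(G)|=5$, then $G^2=K_5$ is globally rigid. The core is either a single vertex, or a graph on three or four vertices with minimum degree at least two. In the second case it has a Hamilton cycle. A partition into $t$ parts, with $2\le t\le4$, is then crossed by at least $t$ edges, and $5t>6(t-1)$. So the core is overbraced.

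If $|V(G)|\ge6$, note that $(G-z)^2=G^2-z$. Because $z$ is attached to a clique of at least four vertices, $G^2-z$ is 4-connected, and it is globally rigid if and only if $G^2$ is. The graphs $G$ and $G-z$ have the same core, so the result follows by induction. ∎
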